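\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor}{Corollary}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title[Crossing Words]{Crossing Words and the Existence of Weierstrass Sections for Parabolic Adjoint Action in Classical Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} For every parabolic subgroup $P$ of an orthogonal or symplectic group, we decide whether the action of its derived group on the nilradical $\mathfrak m$ admits a Weierstrass section. When it does, a section is read off from a word in $2\times2$ matrices. We also decide when $\mathbb C[\mathfrak m]$ is free over the invariants. As a consequence, the existence theorem of Fittouhi and Joseph holds for all parabolics of a simple group exactly in types $A_n$, $B_2$, $B_3$ and $G_2$.

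\section{Introduction}\label{1}

\subsection{Weierstrass Sections}\label{1.1}

Let $P$ be a parabolic subgroup of a complex simple group $G$, let $P'$ be its derived group, and let $\mathfrak m$ be the nilradical of its Lie algebra. By Richardson's theorem $P$ has a dense orbit in $\mathfrak m$. Hence $\mathcal I:=\mathbb C[\mathfrak m]^{P'}$ is a polynomial algebra on the irreducible semi-invariants $f_1,\dots,f_r$, called the \emph{generators}. Their weights are linearly independent, and the weight of a semi-invariant determines it up to a scalar \cite[2.2]{FJ1}.

A \emph{Weierstrass section} is an affine subspace $e+V\subset\mathfrak m$ which $(f_1,\dots,f_r)$ maps isomorphically onto $\mathbb C^r$. The \emph{nilfibre} $\mathscr N$ is the common zero set of the generators. Call a point of $\mathscr N$ \emph{transversal} if $df_1,\dots,df_r$ are independent there. A Weierstrass section meets $\mathscr N$ in a transversal point.

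\subsection{Earlier Work}\label{1.2}

In type $A$ the generators are the Benlolo--Sanderson invariants \cite{BS,JM}. Fittouhi and Joseph proved that a Weierstrass section always exists \cite{FJ1}, and the composition tableau of \cite{FJ2} simplified the proof considerably. They later attached a section and a component of $\mathscr N$ to each component tableau \cite{FJ3,FJ4}, and Fittouhi \cite{F} showed that every component arises in this way. All these theorems concern type $A$. The extension to other types is raised as a problem in \cite[1.3]{FJ2} and \cite[1.1]{FJ4}.

In the other classical types the generators were determined in Perelman's thesis; see \cite[2.3.5, 3.6.5]{FJ1}. We rederive them in the form needed here. No novelty is claimed for them, nor for isolated examples of low rank. We know of no earlier existence criterion outside type $A$.

\subsection{The Main Theorems}\label{1.3}

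Let $G=SO(n)$ or $Sp(n)$. Up to an automorphism, $P$ is block upper triangular with blocks of sizes
$$c_k,\dots,c_1,m,c_1,\dots,c_k\qquad(c_j\geq1,\ m\geq0).$$
For $SO(n)$ we assume $m\ne2$, since a central block of size $2$ splits into two of size $1$. We denote this datum by $(c_k,\dots,c_1;m)$ and draw columns $C_k,\dots,C_1$ from left to right. The column $C_j$ has \emph{level} $j$ and \emph{height} $c_j$. The word ``height'' always refers to one of $c_1,\dots,c_k$.

The \emph{nodes} are the integers $q\geq m$ for $SO(n)$, and the integers $0\le q\le m$ for $Sp(n)$. A node is \emph{even} or \emph{odd} according to the parity of $q-m$.
\begin{itemize}
\item A height $q$ which is not a node is \emph{symmetric}. Let $\beta(q)$ be the least level of a column of height $q$.
\item An even node $q$ is \emph{marked} if it is a height or if $q=0$. Define $\beta(q)$ as above, with $\beta(0)=\infty$, and set $\alpha(q)=\infty$.
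\item An odd node $q$ is \emph{double} if at least two columns have height $q$. Let $\alpha(q)<\beta(q)$ be the two least levels of such columns.
\end{itemize}

\textbf{Definition.} A \emph{valley} is a triple $a\le s\le b$ of marked or double nodes, with $a<b$, such that every odd node in $[a,b]$ is double and
$$\beta(s)<\min\{\alpha(a),\alpha(b)\}.$$

\begin{thmA}
The following are equivalent.

$(i)$. There is a Weierstrass section for the action of $P'$ on $\mathfrak m$.

$(ii)$. $\mathscr N$ has a transversal point.

$(iii)$. No two symmetric heights differ by $1$, and there is no valley.
\end{thmA}

\begin{thmB}
$\mathbb C[\mathfrak m]$ is free over $\mathcal I$, equivalently $\codim\mathscr N=r$, if and only if there is no double node $q$ for which one of $q\pm1$ is a height or one of $q\pm2$ is double.
\end{thmB}

\begin{cor}
Every parabolic subgroup of a simple group $G$ admits a Weierstrass section if and only if $G$ has type $A_n$, $B_2$, $B_3$ or $G_2$.
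\end{cor}

Neither of the properties in Theorems A and B implies the other, and existence of a section can depend on the order of the columns (Section \ref{9}). In types $F_4,E_6,E_7,E_8$ we show that some parabolics have no section, but we do not classify them.

\subsection{Summary of Contents}\label{1.4}

Section \ref{2} describes the generators. Section \ref{3} parametrizes $\mathfrak m$ by tuples of invertible matrices, in the spirit of the lattice description of nilpotent matrices \cite{L}. Section \ref{4} proves $(iii)\Rightarrow(i)$. The crossing used there is a matrix form of the descent of an entry by one row in \cite[4.7]{FJ2}. Section \ref{5} proves $(ii)\Rightarrow(iii)$ by a codimension estimate, which also gives Theorem B in Section \ref{6}. The Corollary is proved in Section \ref{7}.

\section{Preliminaries}\label{2}

\subsection{Matrices}\label{2.1}

Set $[q]=\{1,\dots,q\}$, and write $\doteq$ for equality up to a non-zero constant. Put $\sigma=1$ for $SO(n)$ and $\sigma=-1$ for $Sp(n)$. Decompose $\mathbb C^n=W_k\oplus\dots\oplus W_{-k}$, with $\dim W_{\pm j}=c_{\pm j}:=c_j$ and $c_0:=m$. Grouping the positive and the negative indices, $\mathfrak m$ consists of the matrices
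$$x=\begin{pmatrix}X&U&A\\0&0&-QU^T\\0&0&-X^T\end{pmatrix},\qquad A^T=-\sigma A.$$
Here $X$ has blocks $X_{ij}:W_j\to W_i$ for $i>j\ge1$, and $Q=\sigma Q^T$ is a fixed invertible $m\times m$ matrix. The characters $\epsilon_j=\det W_j$, $j\in[k]$, form a basis for the character group of $P$. Set $\epsilon_{-j}=-\epsilon_j$.

Two columns of equal height are \emph{neighbouring} if no column between them has that height.

\subsection{Moving Columns}\label{2.2}

Let $\Gamma$ be the monoid of weights of semi-invariants. It is free on the weights of the generators. The maps in the next proof are the familiar flops between polarizations \cite{H,N}.

\begin{lemma}
$(i)$. If $c_j\neq c_{j+1}$, with $j\ge1$, then exchanging these two columns changes $\Gamma$ by exchanging $\epsilon_j$ and $\epsilon_{j+1}$.

$(ii)$. If $c_1$ is an odd node, then $\Gamma$ is stable under $\epsilon_1\mapsto-\epsilon_1$.
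\end{lemma}

\begin{proof}
The smooth variety $G\times^P\mathfrak m$ consists of the pairs formed by an isotropic flag and an element $x$ lowering it. Semi-invariants are the $G$ invariant sections of the line bundles defined by characters. So it suffices to give equivariant isomorphisms, defined outside codimension $2$ on both sides, which match these bundles as stated.

$(i)$. We may assume $c_{j+1}<c_j$. Outside codimension $2$, the endomorphism $\bar x$ induced on the subquotient $W_{j+1}\oplus W_j$ has image $W_{j+1}$. Replace this term of the flag by $\ker\bar x$, and change its orthogonal accordingly. The inverse map replaces the kernel by the image, and is also defined outside codimension $2$. The new quotient is isomorphic to $W_{j+1}$ through $\bar x$, and the product of the two determinant bundles is unchanged.

$(ii)$. Put $q=c_1$, and let $\bar x$ be induced on $W_1\oplus W_0\oplus W_{-1}$, with blocks $U_1,A_{11}$. Consider the skew form $A_{11}|_{\ker U_1^T}$ for $SO(n)$, or $U_1QU_1^T$ for $Sp(n)$. Outside codimension $2$, the matrix $U_1$ has maximal rank and this form, of odd size, has corank one. Then $\bar x$ has Jordan type $(3^m,2^{q-m-1},1^2)$, respectively $(3^{q-1},2^2,1^{m-q-1})$.

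For such $\bar x$, the filtration of $\ker\bar x$ by the spaces $\ker\bar x\cap\im\bar x^l$ has terms $K'\subset K''$ of dimensions $q-1$ and $q+1$. Its graded pieces carry the non-degenerate forms $(\bar x^lu,\bar x^lv)\mapsto\langle\bar x^lu,v\rangle$, and the form on $K''/K'$ is symmetric. The isotropic $q$-planes $K$ with $\bar xK=0$ and $\bar xK^\perp\subset K$ are exactly the inverse images of the two isotropic lines of $K''/K'$.

Exchange these two planes. The forms trivialize the product of their determinants, so $\epsilon_1$ changes sign. For $SO(n)$ with $m=0$ the new flag lies in the other family, which is conjugate to the first under $O(n)$.
\end{proof}

\subsection{The Generators}\label{2.3}

\begin{prop}
The generators are the following.
\begin{itemize}
\item $f_{ij}$ of weight $\epsilon_i-\epsilon_j$, for each neighbouring pair $C_i,C_j$ with $i>j$.
\item $f_q$ of weight $2\epsilon_{\beta(q)}$, for each symmetric height $q$.
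\item $f_q$ of weight $\epsilon_{\beta(q)}$, for each marked node $q>0$.
\item $f_q^-$ of weight $\epsilon_{\beta(q)}+\epsilon_{\alpha(q)}$, for each double node $q$.
\end{itemize}
\end{prop}

For $q$ double we also write $f_q^+=f_{\beta(q)\alpha(q)}$.

\begin{proof}
By Lemma \ref{2.2}(i) we may make a neighbouring pair adjacent, and then $\det X_{ij}$ is a generator of the first kind. Moving $C_{\alpha(q)}$ to level $1$ and applying Lemma \ref{2.2}(ii) gives $f_q^-$.

For the other two kinds, move $C_{\beta(q)}$ to level $1$. The coefficient of $z^{\min(q,m)}$ in $\det(zU_1QU_1^T-A_{11})$ has weight $2\epsilon_1$. Its factors are semi-invariants for the datum $(q;m)$, so their weights are multiples of $\epsilon_1$. If $q$ is marked, this coefficient is the square of a Pfaffian, which is then irreducible. If $q$ is symmetric, it is irreducible because it is not a square: it has a simple zero along the line given by Lemma \ref{4.2}(iv).

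The weights listed span all the $\epsilon_j$, except those for which $C_j$ is the only column of its height and $c_j$ is an odd node. Such a column may be moved to level $1$, so $\Gamma$ is stable under changing the sign of $\epsilon_j$. It may also be moved to level $k$, where the coefficient of $\epsilon_k$ in any element of $\Gamma$ is non-negative. Hence $\epsilon_j$ does not occur in $\Gamma$. By linear independence there are no further generators.
\end{proof}

\subsection{Determinants}\label{2.4}

Set $\rho(z)=z(1-zx)^{-1}$, with blocks $\rho_{ij}$. Suppose $i>j$ and $c_i=c_j=q$, and put $d=\sum_{l=j}^i\min(q,c_l)$. Let $\Delta_{ij}$ and $\Delta'_{ij}$ be the coefficients of $z^d$ and $z^{d-1}$ in $\det\rho_{ij}$.

\begin{lemma}
For a neighbouring pair, $\Delta_{ij}\doteq f_{ij}$. With $j=\beta(q)$ one has
$$\Delta_{j,-j}\doteq f_q\ \ (q\text{ symmetric}),\quad \Delta_{j,-j}\doteq f_q^2\ \ (q>0\text{ marked}),\quad \Delta'_{j,-j}\doteq f_q^+f_q^-\ \ (q\text{ double}).$$
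\end{lemma}

\begin{proof}
On the subquotient $W_i\oplus\dots\oplus W_j$ one has $\rho=E_iu_{i-1}E_{i-1}\cdots u_jE_j$. Here $E_l$ and $u_l$ act as $z$ and $1+x$ on $W_l$, and as the identity on the other blocks. The top coefficient of $\Lambda^qE_l$ is a projector, occurring in degree $\min(q,c_l)$. It has rank one if $c_l=q$.

So the coefficient of $z^d$ in $\Lambda^q\rho$ is $\Delta_{ij}$ times the elementary map $\Lambda^qW_j\to\Lambda^qW_i$. The group $P$ acts on this map through $\epsilon_i-\epsilon_j$. Since $\rho$ is equivariant, $\Delta_{ij}$ is a semi-invariant of that weight.

Let $q$ be double, $j=\beta(q)$ and $l=\alpha(q)$. Then $\Delta_{l,-l}=0$, since $2\epsilon_l\notin\Gamma$. Thus the product of the top coefficients of the factors from $E_l$ to $E_{-l}$ vanishes. Every non-zero contribution in degree $d-1$ therefore uses the top coefficients of $E_j$ and $E_{-j}$. The same argument now shows that $\Delta'_{j,-j}$ is a semi-invariant of weight $2\epsilon_j$.

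Comparing weights gives the formulae up to scalars. The scalars are non-zero by the direct computation in Lemma \ref{4.2}, applied to a word containing only the one or two crossings named there.
\end{proof}

\section{A Matrix Model}\label{3}

\subsection{The Map $\Phi$}\label{3.1}

Take $N$ large with $N-m$ even. Fix an invertible matrix $B=-\sigma B^T$ of size $N-m$, and put $R(z)=zQ\oplus B$. Let $\pr_j$ be the $c_j\times N$ matrix $(1\ 0)$, and set
$$\Pi_j=1-\pr_j^T\pr_j,\qquad D_j(z)=z\pr_j^T\pr_j+\Pi_j.$$
For $g=(g_1,\dots,g_k)\in\mathscr G:=GL(N)^k$ and $i>j\ge0$, put $H_{ij}=\pr_ig_i\Pi_{i-1}g_{i-1}\cdots\Pi_{j+1}g_{j+1}$. Define $\Phi(g)\in\mathfrak m$ by
$$X_{ij}=H_{ij}\pr_j^T,\qquad (U_i\ \ \Xi_i)=H_{i0},\qquad A=-\Xi B\Xi^T,$$
where $U_i$ consists of the first $m$ columns of $H_{i0}$. Write $F=f\circ\Phi$ for each generator $f$, with the same indices.

Put $M_j(z)=D_jg_j\cdots D_1g_1$ and $R_j(z)=M_j(z)R(z)M_j(-z)^T$. At $x=\Phi(g)$, for $i>j\geq1$ in the first formula and $j\ge1$ in the second,
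\begin{equation}\label{e1}
\rho_{ij}=\pr_iD_ig_i\cdots g_{j+1}D_j\pr_j^T,\qquad \rho_{j,-j}=\pr_jR_j\pr_j^T.
\end{equation}
The first formula follows by expanding each $D_l$. For the second, let $\rho_X=z(1-zX)^{-1}$. The upper right block of $\rho$ is $\rho_X(z)(zUQU^T-A)\rho_X(-z)^T$, and the same expansion shows that block row $j$ of $\rho_X(z)(U\ \Xi)$ is $\pr_jM_j(z)$.

\begin{lemma}
There is an open set $\mathscr G^*$, with complement of codimension $>k$, on which $\Phi$ is smooth and surjective.
\end{lemma}

\begin{proof}
Let $\mathscr G^*$ be the set where $\Xi$ has independent rows. Let $Y_j$ have block rows $H_{ij}$, $i>j$. Then $Y_{j-1}=\binom{Y_j\Pi_j}{\pr_j}g_j$. If $Y_j\Pi_j$ has independent rows, then $g_j\mapsto Y_{j-1}$ is a smooth surjection onto the matrices with independent rows.

The first $c_{j-1}$ columns of $Y_{j-1}$ form a block column of $(X\ U)$. Its remaining columns have independent rows outside codimension $N-n$. By descending induction on $j$, the map $g\mapsto(X,U,\Xi)$ is a smooth surjection from $\mathscr G^*$ onto the triples in which $\Xi$ has independent rows. Finally, on such $\Xi$ the map $\Xi\mapsto\Xi B\Xi^T$ is smooth, and it is surjective for $N$ large.
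\end{proof}

So a transversal point lifts to a common zero of the $F$ with independent differentials. Since $r\le k$, the zero set of any family of generators has the same codimension in $\mathscr G$ as in $\mathfrak m$.

\subsection{Top Coefficients}\label{3.2}

Let $e_I$ and $e_I^*$ be the standard bases of $\Lambda^q\mathbb C^N$ and its dual. Matrices act on covectors from the right. Write
$$\Lambda^qD_j=z^{\min(q,c_j)}(\tau_j+z^{-1}\tau_j'+\cdots),\qquad L_j=\tau_j\Lambda^qg_j.$$
Thus $\tau_j$ projects onto the span of the $e_I$ with $|I\cap[c_j]|=\min(q,c_j)$. It is a limit of rescalings of $\Lambda^qD_j$. So it preserves decomposability, and inclusions between the corresponding subspaces, as long as it gives non-zero results. If $\theta\in\Lambda^q\mathbb C^N$ represents a subspace $K$, then $L_j\theta\ne0$ exactly when $\pr_jg_j$ has maximal rank on $K$.

Put $t=z^{-1}$ and $S(t)=t^{\min(q,m)}\Lambda^qR$. This is a bilinear form on covectors, polynomial in $t$. Its constant term $S_0$ is skew if $q$ is an odd node, and symmetric otherwise. For $q=c_j$ put
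$$\eta(t)=t^{\sum_{l=1}^j\min(q,c_l)}\,e_{[q]}^*\Lambda^qM_j,\qquad\text{so that}\quad\eta(0)=e^*_{[q]}L_j\cdots L_1.$$
By \eqref{e1}, up to a sign,
\begin{equation}\label{e2}
S(t)(\eta(t),\eta(-t))=\Delta_{j,-j}+t\Delta'_{j,-j}+\cdots.
\end{equation}

\subsection{Pfaffians}\label{3.3}

View skew matrices as bivectors. For an even node $p$, let $\pi_p\in\Lambda^p\mathbb C^N$ be the divided power $Q^{(p/2)}$ for $Sp(n)$, and $e_{[m]}\wedge B^{((p-m)/2)}$ for $SO(n)$.

In degree equal to a node, the value of $S_0$ on two products of covectors is a determinant. For $Sp(n)$ it is that of their pairings under $Q$. For $SO(n)$ it is, up to a constant, that of their pairings under $B$, bordered skew-symmetrically by their first $m$ coordinates. Pairing with $\pi_p$ gives the corresponding Pfaffian. Hence for decomposable covectors $\xi$, $\theta$ of degrees $p$, $q-1$, with $q$ an odd node, and covectors $a,b$ of degree one,
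\begin{equation}\label{e3}
S_0(\xi,\xi)\doteq\langle\xi,\pi_p\rangle^2,\qquad S_0(\theta\wedge a,\theta\wedge b)\doteq\langle\theta,\pi_{q-1}\rangle\langle\theta\wedge a\wedge b,\pi_{q+1}\rangle.
\end{equation}
The second formula is Cayley's identity \cite{K}: in a skew matrix, the minor with rows $I,a$ and columns $I,b$, for $|I|$ even, equals $\operatorname{Pf}(I)\operatorname{Pf}(I,a,b)$.

\section{Constructing the Weierstrass Section}\label{4}

\subsection{Crossing Words}\label{4.1}

A \emph{crossing at $l$} is the matrix $\gamma_l(y)$ obtained from the identity by putting $\left(\begin{smallmatrix}y&1\\1&0\end{smallmatrix}\right)$ in rows and columns $l,l+1$. A \emph{word} is obtained from $C_k\cdots C_1$ by inserting crossings to the right of $C_k$, each with its own parameter. Let $g_j$ be the product of the crossings between $C_j$ and the next column, or the end of the word. This defines a family $g(y)\in\mathscr G$.

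Choose $Q$ and $B$ so that $Q\oplus B$ is the signed permutation matrix of a product of disjoint transpositions $(l,l+1)$, whose indices we call \emph{paired}. Every odd node $q$ is then paired with $q+1$. The pairing in the symmetric block is at our disposal.

\subsection{Evaluation}\label{4.2}

\begin{lemma}
$(i)$. If $C_i,C_j$ are neighbouring of height $q$, and $\gamma_q(y)$ is the only crossing at $q$ between them, then $\Delta_{ij}=\pm y$.

Now let $j=\beta(q)$, and let $\gamma_q(y)$ be the only crossing at $q$ to the right of $C_j$.

$(ii)$. If $q$ is marked, then $\Delta_{j,-j}=\pm y^2$.

$(iii)$. Suppose $q$ is double and $\gamma_q(y)$ is to the left of $C_{\alpha(q)}$. Suppose exactly one crossing at $q-1$ or $q+1$ is to its right, with parameter $y'$. Then $\Delta'_{j,-j}=\pm2yy'$.

$(iv)$. Suppose $q$ is symmetric and paired with $q+1$, and no crossing at $q\pm1$ is to the right of $\gamma_q(y)$. Then $\Delta_{j,-j}=\pm2y$.
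\end{lemma}

\begin{proof}
Put $J=[q]$ and $J'=[q-1]\cup\{q+1\}$. Follow the covector $e_J^*$ from left to right, rescaling each $\Lambda^qD_l$ as in \ref{3.2}. Every factor other than $\gamma_q(y)$ is block diagonal with respect to $J$ and its complement, and multiplies $e_J^*$ by $\pm1$. The factor $\gamma_q(y)$ sends $e_J^*$ to $ye_J^*+e_{J'}^*$. With \eqref{e1} this proves $(i)$. In the other cases it gives
$$\eta(t)=\pm ye_J^*+\zeta(t),$$
where $\zeta$ involves only sets $I$ with $|I\cap J|=q-1$.

In $(ii)$, none of these $e_I$ occurs in $\pi_q$, while $e_J$ occurs with coefficient $\pm1$. Apply \eqref{e2} and \eqref{e3}.

In $(iii)$ and $(iv)$, the form $S(t)$ pairs $e_J^*$ only with $e_{J'}^*$, and with value $\pm1$. In $(iv)$ we have $\zeta=\pm e_{J'}^*$ and $S_0$ is symmetric, which gives $\pm2y$.

In $(iii)$ the column $C_{\alpha(q)}$ makes $\zeta$ divisible by $t$. Among the factors to the right of $\gamma_q(y)$, the only one for which $e_{J'}^*$ is not an eigenvector is $\gamma_{q\pm1}(y')$, whose diagonal entry at $J'$ is $y'$. So the coefficient of $e_{J'}^*$ in $\zeta$ is $\pm ty'$. As $S_0$ is skew, the coefficient of $t$ in \eqref{e2} is $\pm2yy'$.
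\end{proof}

\subsection{The Word}\label{4.3}

Assume condition $(iii)$ of Theorem A. Pair every symmetric height $q$ with $q+1$, and make no other pairs in the symmetric block. These pairs are disjoint by hypothesis.

A \emph{string} is a maximal progression $q_1,q_1+2,\dots,q_2$ of double nodes. Its \emph{frame} is the set of even nodes in $[q_1-1,q_2+1]$. Distinct strings have disjoint frames. A frame contains at most one marked node, since two marked nodes $a<b$ in it would give the valley $(a,b,b)$.

If the frame has a marked node, call it the \emph{source}. Otherwise let the source be $q^*+1$, where $q^*$ maximizes $\alpha$ on the string. For $q$ in the string, let $q^\dagger$ be that one of $q\pm1$ which is further from the source. It is not marked. Let $\lambda(q)$ be the minimum of $\beta(s)$ over the marked or double nodes $s$ between $q$ and the source, ends included. Then
$$\alpha(q)<\lambda(q)\le\beta(q).$$
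Indeed, if $\beta(s)<\alpha(q)$, then $s$ forms a valley with $q$ and the marked source, or else with $q$ and $q^*$.

Insert the following crossings.

(a) For each marked node $p>0$, a crossing at $p$ immediately to the right of $C_{\beta(p)}$.

(b) For each double node $q$, a crossing at $q$ followed by a crossing at $q^\dagger$. Put them between $C_{\lambda(q)}$ and the next column, after any crossing from (a). Within a string, nodes nearer to the source come first.

(c) For each neighbouring pair, other than the pairs $C_{\beta(q)},C_{\alpha(q)}$ with $q$ double, a crossing at their common height, anywhere between them.

(d) For each symmetric height $q$, a crossing at $q$ at the right end of the word.

\subsection{The Section}\label{4.4}

\begin{prop}
The image of $y\mapsto\Phi(g(y))$ is a Weierstrass section.
\end{prop}

\begin{proof}
By Proposition \ref{2.3} there is one crossing for each generator. The hypotheses of Lemma \ref{4.2}(i), (ii), (iv) are immediate. For (iii), note that there is just one crossing at $q^\dagger$. Any crossing at the other neighbour of $q$ lies to the left of the crossing at $q$ inserted in (b), because $\lambda$ decreases weakly away from the source and is at most $\beta$ of a marked source. By Lemma \ref{2.4}, each generator therefore becomes a non-zero multiple of its own parameter.

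It remains to show that $\Phi(g(y))$ is affine in $y$. A row of $(X\ U\ \Xi)$ is computed by starting with a coordinate covector $\xi$ just after its column and moving to the right. A crossing at $l$ replaces $(\xi_l,\xi_{l+1})$ by $(y\xi_l+\xi_{l+1},\xi_l)$. A column of height $c$ records the first $c$ coordinates in $X$ and resets them to zero. What is left at the end is the row of $(U\ \Xi)$.

We claim that all coordinates remain affine in $y$, and that $\xi_l$ is constant unless a crossing at $l$ has been met since the start and since the last column of height $l$. Any two crossings at $l$ are separated by a column of height $l$. So, by induction, $\xi_l$ is constant whenever a crossing at $l$ is reached. The new $\xi_l$ is then affine and the new $\xi_{l+1}$ is constant, which proves the claim.

Hence $X,U,\Xi$ are affine. For $A=-\Xi B\Xi^T$, it suffices that for each non-zero entry $B_{ll'}$ one of the columns $l,l'$ of $\Xi$ be constant. For $SO(n)$, one of $l,l'$ is an odd node, and every crossing at an odd node is followed by a column of that height. For $Sp(n)$, crossings at indices $>m$ occur only at symmetric heights, and one of $l,l'$ is not a symmetric height.
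\end{proof}

\textbf{Remark.} Keeping only $X$ and rule (c) proves the existence theorem of \cite{FJ1,FJ2} in type $A$.

\section{The Obstructions}\label{5}

\subsection{Symmetric Heights}\label{5.1}

\begin{prop}
If $q$ and $q+1$ are symmetric heights, then $dF_q$ and $dF_{q+1}$ are dependent at every common zero of $F_q$ and $F_{q+1}$.
\end{prop}

\begin{proof}
Each of these functions is $S_0(\eta(0),\eta(0))$, up to a constant. Suppose their differentials are independent at a common zero. Then both covectors $\eta(0)$ are non-zero there.

Let $j$ be the smaller of $\beta(q),\beta(q+1)$. Just after $\tau_j$ has acted, one covector is $e^*_{[c_j]}$ and the other lies in the image of $\tau_j$. So they represent nested subspaces, and by \ref{3.2} they continue to do so.

Choose locally a basis of the larger subspace extending a basis of the smaller. Then $F_{q+1}$ and $F_q$ are unit multiples of $\det\Sigma$ and $\det\Sigma'$, where $\Sigma$ is symmetric and $\Sigma'$ omits its last row and column. For $SO(n)$, $\Sigma$ is the Gram matrix for $Q$. For $Sp(n)$, it is the Gram matrix for $B$, bordered symmetrically by the first $m$ coordinates, with the border placed first.

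At our point both matrices have corank one. Write $\operatorname{adj}\Sigma=ww^T$. Its last diagonal entry is $\det\Sigma'=0$, so $w=(w',0)$, and $w'$ spans $\ker\Sigma'$. Both differentials are thus multiples of $w'^T(d\Sigma')w'$, a contradiction.
\end{proof}

\subsection{Covariants}\label{5.2}

A \emph{covariant} is a sequence $\phi^j$, defined from some level onwards, such that $\phi^j$ depends only on $g_1,\dots,g_j$ and $\phi^j=L_j\phi^{j-1}$. Once it vanishes, it vanishes at all higher levels.

For an even node $p$, put $\pi_p^j=L_j\cdots L_1\pi_p$. Then $\pi_0^j=1$. If $p>0$ is marked, \eqref{e2} and \eqref{e3} give $\pi_p^{\beta(p)}\doteq F_pe_{[p]}$.

\begin{lemma}
Let $q$ be double. There are covariants $\omega_q^\pm$, with values in $\Lambda^q\mathbb C^N$ and defined from level $\alpha(q)$, and a regular function $\kappa$, with the following properties.

$(i)$. At level $\alpha(q)$ one has $\omega_q^+=e_{[q]}$. At that level $\omega_q^-=\kappa\omega_q^+$ wherever $\pi_{q-1}$ or $\pi_{q+1}$ vanishes.

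$(ii)$. At level $\beta(q)$ one has $\omega_q^\pm\doteq F_q^\pm e_{[q]}$.

$(iii)$. At levels in $[\alpha(q),\beta(q)-1]$, the vectors $\omega_q^\pm$ are independent if and only if $\pi_{q-1}$ and $\pi_{q+1}$ are both non-zero. In that case the four vectors represent subspaces with $K_{q-1}=K^+\cap K^-$ and $K_{q+1}=K^++K^-$.

$(iv)$. Where $F_q^+=F_q^-=0$, one of $\pi_{q\pm1}$ vanishes at level $\beta(q)$.
\end{lemma}

\begin{proof}
Put $J=[q]$. Up to a sign and a power of $z$, expand $\Lambda^qR_j$ as $S_j+tS_j'+\cdots$, where $S_j=L_jS_{j-1}L_j^T$ is skew. Take $j=\alpha(q)$, and let $\tilde S$ be $S_{j-1}$ transformed by $g_j$. Since $\tau_j$ has rank one, $S_j=0$ and
$$S_j'=2\kappa\, e_Je_J^T+\tau_j'\tilde S\tau_j-\tau_j\tilde S\tau_j'=\omega^+(\omega^-)^T+\omega^-(\omega^+)^T,$$
where $\kappa$ is regular, $\omega^+=e_J$ and $\omega^-=\kappa e_J+\tau_j'\tilde Se_J$. At each higher level $l$ we get $S_l=0$ and $S_l'=L_lS'_{l-1}L_l^T$. Extend $\omega^\pm$ as covariants. Then \eqref{e1} and Lemma \ref{2.4} give $(ii)$.

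Write $\pi_{q-1}^j=\theta\in\Lambda^{q-1}\mathbb C^q$ and $\pi_{q+1}^j=e_J\wedge v$, with $v$ in the span of the $e_l$, $l>q$. Apply the second identity of \eqref{e3} to rows of $g_jM_{j-1}(z)$, and take top coefficients in $z$. The degrees on the two sides agree, because no column below level $j$ has height $q$ and
\begin{equation}\label{e4}
2\min(q,c)=\min(q-1,c)+\min(q+1,c)\qquad(c\ne q).
\end{equation}
Taking rows with $\theta\wedge a=e_J^*$ and $b=e_l^*$ in \eqref{e3} gives $\tau_j'\tilde Se_J\doteq\pi_{q-1}^j\wedge v$. After rescaling $\omega^-$ and $\kappa$ we have $\omega^-=\kappa e_J+\theta\wedge v$. This proves $(i)$.

It also shows that $(\pi_{q-1},\omega^+,\omega^-,\pi_{q+1})$ lies in the closure of the set of quadruples
$$(\theta,\ \theta\wedge u,\ \theta\wedge u',\ \theta\wedge u\wedge u'),\qquad\theta\text{ decomposable}.$$
This closure is $GL(N)$ stable. By \eqref{e4} it is stable under $\tau_l$ whenever $c_l\ne q$. Decomposability and the inclusions hold on it, as does the identity of Hermitian norms
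$$|\omega^+|^2|\omega^-|^2-|(\omega^+,\omega^-)|^2=|\pi_{q-1}|^2|\pi_{q+1}|^2.$$
This proves $(iii)$.

For $(iv)$, put $l=\beta(q)$ and suppose $\pi^l_{q\pm1}$ are both non-zero. Then $(iii)$ applies at level $l-1$, and $\pr_lg_l$ is injective on $K_{q-1}$ and surjective on $K_{q+1}$. Its kernel in $K_{q+1}$ is a line not contained in $K^+\cap K^-$. So it is bijective on $K^+$ or on $K^-$, and one of $F_q^\pm$ is non-zero.
\end{proof}

\subsection{A Codimension Estimate}\label{5.3}

A \emph{$q$-form} will mean a homogeneous polynomial function of positive degree on the cone of decomposable $q$-covectors. A non-zero vector of $\Lambda^q\mathbb C^N$ gives a non-zero $q$-form. Set $(L_j\phi)(\xi)=\phi(\xi L_j)$. For a finite non-empty set $T$ of integers, put $\ell(T)=\max T-\min T+1$.

\begin{lemma}
Let $T\subset[N-1]$ be non-empty, and let $\phi_q$ be a non-zero $q$-form for each $q\in T$. The set of $g_j$ such that $L_j\phi_q=0$ for all $q\in T$ has codimension at least $\ell(T\cup\{c_j\})$.
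\end{lemma}

\begin{proof}
Put $c=c_j$. The condition depends only on the row space of $\pr_jg_j$ and on the lines $[\phi_q]$. It defines a closed $GL(N)$ stable subset of the product of a Grassmannian with projective spaces. By Borel's fixed point theorem and semicontinuity of fibre dimension, we may assume that all the $[\phi_q]$ are fixed by the upper triangular group. The $q$-forms of a given degree make up an irreducible module, so $\phi_q$ is now a power of $e_{[q]}$.

The condition then says that the first $q$ columns of $\pr_jg_j$ have rank $<\min(q,c)$. The Schubert cell with pivot columns $l_1<\dots<l_c$ has codimension $\sum(l_a-a)$. Let $q_1$ and $q_2$ be the minimum and maximum of $T\cup\{c\}$. The condition forces $l_a-a\ge1$ for $q_1\le a<c$, and $l_c>q_2$. So the sum is at least $q_2-q_1+1$.
\end{proof}

Let $Z\subset\mathscr G$ be irreducible. A covariant \emph{dies on $Z$ at level $j$} if it vanishes identically on $Z$ at level $j$, but not at level $j-1$. Let $T_j$ be any set of integers $q$ for which a covariant $q$-form dies at level $j$. Project $Z$ successively onto the coordinates $g_1,\dots,g_j$, and apply the lemma to the general fibres. This gives
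\begin{equation}\label{e5}
\codim Z\ \geq\sum_{j:\,T_j\ne\emptyset}\ell(T_j\cup\{c_j\}).
\end{equation}

\subsection{Valleys}\label{5.4}

\begin{prop}
If there is a valley, then $\mathscr N$ has no transversal point.
\end{prop}

\begin{proof}
Suppose that $g^0\in\mathscr G$ is a common zero of the $F$ with independent differentials. The zero set of any subfamily has a unique component through $g^0$, which is smooth there. Call these components \emph{strata}.

Choose a valley $(a,s,b)$ with $b-a$ minimal, and then with $j:=\beta(s)$ minimal. Then $\beta(q)>j$ for every other marked or double node $q\in[a,b]$. A marked or double node $q$ with $a<q<b$ and $\alpha(q)>j$ would give a shorter valley. So no node strictly between $a$ and $b$ is marked, and $\alpha(q)<j$ for every odd node $q$ strictly between them.

Call an even node $p$ \emph{dead} at a given level on a stratum if $\pi_p$ vanishes there. Call a double node $q$ dead if both $\omega_q^\pm$ vanish.

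\emph{Starting point.} If $s$ is marked, then $s\in\{a,b\}$, and $s$ is dead at level $j$ on the stratum $F_s=0$. If $s$ is double, then $a<s<b$. On the stratum $F_s^\pm=0$, both $s$ and one of $s\pm1$ are dead at level $j$, by Lemma \ref{5.2}(ii), (iv). Assume first that $s=a$ is marked, or that $s$ is double and $s+1$ is dead.

For an even node $p\in[s,b]$, let $Z_p$ be the stratum defined by the $F_q^\pm$ with $q\in[s,p]$ odd, together with $F_s$ if $s$ is marked. Its codimension is $p-s+1$.

\emph{Claim. All nodes in $[s,p]$ are dead at level $j$ on $Z_p$.}

The first case was just settled. Assume the claim for $p$, with $p+2\le b$, and put $q=p+1$. On $Z_p$ the vectors $\omega_q^\pm$ are dependent at level $j$, by Lemma \ref{5.2}(iii). By Lemma \ref{5.2}(ii) this gives $F_q^+\omega_q^-\doteq F_q^-\omega_q^+$ on $Z_p$. Now $F_q^\pm$ are part of a coordinate system on $Z_p$ at $g^0$, so each divides the corresponding $\omega_q^\pm$. Hence $q$ is dead at level $j$ on $Z:=Z_{p+2}$.

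Put $T=[s,q]$, so that $\codim Z=|T|+1$. Let $T_i$ be the set of nodes of $T$ which are first dead on $Z$ at level $i$. These sets partition $T$, and \eqref{e5} applies to them. If $i<j$ and $c_i\in T$, then $c_i$ is double and $i=\alpha(c_i)$, so $c_i\notin T_i$. Thus each non-empty $T_i$ with $i<j$ contributes at least $|T_i|+1$ to \eqref{e5}. There are only two possibilities.
\begin{itemize}
\item $T_j=T$. Put $i=j$, so that $c_i=s$.
\item Exactly one $T_i$ with $i<j$ is non-empty, and \eqref{e5} is an equality. Then $T_j$ is empty or an interval containing $s$, so $T_i=[u,q]$ for some $u$. Also $T_i\cup\{c_i\}$ is an interval. No column of level $\le j$ has height $q+1$, so $c_i=u-1$.
\end{itemize}
In both cases $q$ dies at the first level $i$ at which any node of $T$ dies. Moreover $c:=c_i<q$, and level $i$ contributes $q+1-c$ to \eqref{e5}.

Suppose that $q+1$ is not dead at level $j$ on $Z$. At a general point of $Z$, both $\pi_{q\pm1}^{i-1}$ are non-zero, so Lemma \ref{5.2}(iii) applies at level $i-1$. The map $v=\pr_ig_i$ is surjective on $K_{q+1}=K^++K^-$, but on neither of $K^\pm$. Its rank on $K_{q-1}$ is then at most $c-2$, since otherwise $v(K^+)=v(K_{q-1})=v(K^-)$. For a $c\times(q-1)$ matrix, this condition is impossible or has codimension $2(q+1-c)$.

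The contribution of level $i$ thus rises by $q+1-c\ge2$, and $\codim Z\ge|T|+2$. This contradiction proves the claim.

\emph{Conclusion.} If $b$ is marked, the claim gives $\pi_b^j=0$ on $Z_b$. Since $\beta(b)>j$, the function $F_b$ vanishes on $Z_b$. If $b$ is double, the claim gives $\pi_{b-1}^j=0$ on $Z_{b-1}$. Since $\alpha(b)>j$, Lemma \ref{5.2}(i), (ii) give $F_b^-\doteq\kappa F_b^+$ on $Z_{b-1}$. Both conclusions contradict the independence of the differentials.

In the remaining cases, $s=b$ is marked or $s-1$ is dead. Run the same induction downwards to $a$. Now $T=[q,s]$, one finds $c>q$, and level $i$ contributes $c-q+1$. If $q-1$ is not dead, then $v$ is injective on $K_{q-1}$ but on neither of $K^\pm$. Its kernel in $K_{q+1}$ has dimension at least $2$, which is a condition of codimension $2(c-q+1)$. The conclusion is as before, except that for $a=0$ the contradiction is with $\pi_0^j=1$.
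\end{proof}

\subsection{Proof of Theorem A}\label{5.5}

The implication $(i)\Rightarrow(ii)$ was noted in \ref{1.1}. Lemma \ref{3.1} with Propositions \ref{5.1} and \ref{5.4} gives $(ii)\Rightarrow(iii)$. Proposition \ref{4.4} gives $(iii)\Rightarrow(i)$. \qed

\section{Freeness}\label{6}

Since the generators are homogeneous, freeness is equivalent to their forming a regular sequence, and so to $\codim\mathscr N=r$. By \ref{3.1} we may compute codimensions in $\mathscr G$.

\subsection{Sufficiency in Theorem B}\label{6.1}

Let $Z$ be a component of $\Phi^{-1}(\mathscr N)$. Attach to each generator a covariant which dies on $Z$, as follows.
\begin{itemize}
\item To $f_{ij}$ of height $q$, attach the covariant equal to $e_{[q]}$ at level $j$. It dies by level $i$.
\item To $f_q$, attach $\pi_q$ if $q$ is marked, and the $q$-form $\xi\mapsto S_0(\xi,\xi)$ if $q$ is symmetric. These start at level $0$ and die by level $\beta(q)$.
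\item To $f_q^-$, attach one of $\pi_{q\pm1}$ which dies on $Z$. It exists by Lemma \ref{5.2}(iv).
\end{itemize}
The $q$-forms of the first two kinds with the same $q$ die at different levels. By hypothesis, a node $q\pm1$ used in the third kind is not a height, and is used only once. So \eqref{e5} gives $\codim Z\ge r$. \qed

\textbf{Remark.} Using only the first kind gives a short proof that $\mathscr N$ is equidimensional in type $A$, a fact which also follows from \cite{F}.

\subsection{Necessity in Theorem B}\label{6.2}

Suppose the condition fails. Then there are marked or double nodes $s,s'>0$, with $j:=\beta(s)<\beta(s')$, and an even node $p>0$ which is equal or adjacent to each of them. Let $\nu(s)$ be the number of generators $f_s$ or $f_s^\pm$, so $\nu(s)=1$ or $2$. Define $\nu(s')$ likewise.

There is a non-empty subvariety $Y\subset\mathscr G$ of codimension $\nu(s)$, defined by conditions on $g_1,\dots,g_j$, on which $\pi_p^j$ and these $\nu(s)$ generators vanish. If $s$ is marked, take $F_s=0$. If $s$ is double, require that both $\pi^{j-1}_{s\pm1}$ be non-zero, as they are at $g=1$, and that $\pr_jg_j$ have non-maximal rank on $K_p$.

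If $s'$ is marked, then $s'=p$ and $F_{s'}$ vanishes on $Y$. If $s'$ is double, then $\omega^\pm_{s'}$ are dependent on $Y$ at level $\beta(s')-1$. So $F_{s'}^+=F_{s'}^-=0$ holds on a non-empty subset of codimension at most one in $Y$.

In either case $\nu(s)+\nu(s')$ generators vanish on a set of smaller codimension, so the generators do not form a regular sequence. \qed

\section{Arbitrary Simple Groups}\label{7}

We prove the Corollary. Suppose the Levi factor of $P$ lies in a standard Levi subgroup with Lie algebra $\mathfrak l$. Irreducible semi-invariants on $\mathfrak m\cap\mathfrak l$ pull back to generators under the projection $\mathfrak m\to\mathfrak m\cap\mathfrak l$; compare \cite[3.2]{FJ1}. So a transversal point projects to a transversal point.

By Theorem A there is no transversal point for $(1,2;0)$ in type $C_3$, for $(1,2;3)$ in type $B_4$, or for $(1,2,1;0)$ in type $D_4$. Every connected Dynkin diagram other than $A_n,B_2,B_3,G_2$ contains one of these three. This proves necessity.

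Type $A$ is covered by \cite{FJ1}. In types $B_2$ and $B_3$ condition $(iii)$ always holds: for $SO(n)$ with $n$ odd, two symmetric heights differing by $1$, or a double node, require $n\geq9$.

In type $G_2$, the generators for the Borel subgroup are the two simple root coordinates. A maximal parabolic has at most one generator. For one of them it is the discriminant on the space $\mathfrak m/[\mathfrak m,\mathfrak m]$ of binary cubics, which takes the value $-4y$ on $yu^3+uv^2$. For the other, $G/P$ is a five-dimensional quadric, so its cotangent space $\mathfrak m$ carries a non-degenerate semi-invariant quadratic form. Take $e+\mathbb Cv$ with $e,v$ isotropic and not orthogonal. \qed

\section{Index of Notation}\label{8}

\noindent
\ref{1.1}. $\mathcal I,\ \mathscr N,\ r$.\qquad \ref{1.3}. $C_j,\ c_j,\ m,\ \alpha,\ \beta$.\qquad \ref{2.1}. $\doteq,\ X,\ U,\ A,\ Q,\ \epsilon_j$.

\noindent
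\ref{2.3}. $f_{ij},\ f_q,\ f_q^\pm$.\qquad \ref{2.4}. $\rho,\ \Delta_{ij},\ \Delta'_{ij}$.\qquad \ref{3.1}. $B,\ \pr_j,\ D_j,\ \mathscr G,\ \Phi,\ F,\ M_j,\ R_j$.

\noindent
\ref{3.2}. $\tau_j,\ L_j,\ S_0,\ \eta$.\qquad \ref{3.3}. $\pi_p$.\qquad \ref{4.1}. $\gamma_l$.\qquad \ref{4.3}. $q^\dagger,\ \lambda$.\qquad \ref{5.2}. $\omega_q^\pm,\ K^\pm$.

\section{A Worked Example}\label{9}

Take $(4,3,3;0)$ in $SO(20)$. The node $3$ is double, with $\alpha(3)=1$ and $\beta(3)=2$. The node $4$ is marked, with $\beta(4)=3$, and is the source. There is no valley, and the word is
$$C_3\ \gamma_4(y_1)\ C_2\ \gamma_3(y_2)\gamma_2(y_3)\ C_1.$$
Number the boxes $1,\dots,10$, down the columns from left to right. Then $X$ has entries $1$ at $(1,5)$, $(2,6)$, $(3,7)$, $(5,8)$, $(6,10)$, and entries $y_1,y_2,y_3$ at $(4,9)$, $(7,9)$, $(6,9)$. Above the diagonal, $A$ has entries $\pm1$ at $(8,9)$ and $(7,10)$. On this section $f_4\doteq y_1$, $f_3^+\doteq y_2$ and $f_3^-\doteq y_3$.

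The section meets a component of $\mathscr N$ of codimension $3$, while \ref{6.2} gives a component of codimension $2$. So $\mathscr N$ is not equidimensional, in contrast to type $A$.

The datum $(3,3,4;0)$ has the same blocks in another order. It has the valley $(3,4,4)$, and hence no section. Finally, for $(1,2;0)$ in $Sp(6)$ the algebra $\mathbb C[\mathfrak m]$ is free over $\mathcal I$, although there is no section.

\end{document}
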